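\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tm}{\tilde m}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\tEW}{t_{\rm EW}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\begin{center}
\Large\bf
The Maximal Baryon Asymmetry from a GeV Seesaw without Mass Degeneracy
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For Leptogenesis from the oscillations of non-degenerate sterile neutrinos,
we derive upper bounds on the baryon asymmetry that hold at leading order in
the oscillatory regime, for any flavour structure and any strength of the
washout. For three sterile neutrinos below $5\GeV$ whose masses $M_i$ differ
by factors of at least $1.5$, their mixings must satisfy
$\sum_iM_iU_i^2\gtrsim1\eV$, so that cancellations in the seesaw relation are
unavoidable. When one active flavour $p$ is protected from washout, we find the
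largest attainable asymmetry at large mixing in closed form. It depends only on
the sterile masses and mixings and on the entry $|m_{pp}|$ of the light
neutrino mass matrix. We also exhibit a single Casas-Ibarra matrix that yields
more than the observed asymmetry at leading order for every non-degenerate
spectrum between $1$ and $5\GeV$.
\end{abstract}

\section{Introduction}

Sterile neutrinos with Majorana masses give rise to light neutrino masses
through the seesaw mechanism~\cite{Minkowski}. Together with sphaleron
processes~\cite{KRS}, their $CP$-violating couplings may also be the origin of
the baryon asymmetry of the Universe (BAU)~\cite{FY}. If the masses are in the
GeV range, the asymmetry emerges from flavour oscillations while the sterile
neutrinos are being produced~\cite{ARS,AS}. This is known as the
Akhmedov-Rubakov-Smirnov (ARS) scenario of Leptogenesis.

The model extends the Standard Model by $n_s$ Majorana fields $N_i$,
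\begin{align}
{\cal L}={\cal L}_{\rm SM}+\frac12\bar N_i({\rm i}\partial\!\!\!/-M_i)N_i
-\left(Y_{ia}\bar N_iP_{\rm L}\phi\,\ell_a+{\rm h.c.}\right),
\end{align}
where $a=e,\mu,\tau$ and $M_1<M_2<\dots$. With $v=174\GeV$, we define
\begin{align}
\label{seesaw}
u_{ia}=\frac{vY_{ia}}{\sqrt{M_i}}\,,\quad
m_{ab}=\sum_iu_{ia}u_{ib}\,,\quad
\tm_i=\sum_a|u_{ia}|^2=M_iU_i^2\,,\quad \tm=\sum_i\tm_i\,.
\end{align}
Here, $m$ is the light neutrino mass matrix (up to phase conventions) and
$U_i^2$ is the total active-sterile mixing of $N_i$. The seesaw relation
implies $\tm\geq m_1+m_2+m_3$, with equality when the contributions to $m$ do
not cancel. The size of $\tm$ therefore measures both the amount of
cancellation and the prospects of direct searches.

Early studies of the ARS scenario with $n_s=2$ required nearly degenerate
masses. Drewes and Garbrecht~\cite{DG} showed that for $n_s=3$ this can be
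avoided when one active flavour is only weakly washed out. They gave two
examples, both with sizeable cancellations. They left open how generic such
solutions are and whether one can do without the cancellations. Numerical
studies have since found large viable regions for
$n_s=3$~\cite{CDG,H15,Abada,DGK,GKP}, and the tuning for $n_s=2$ is discussed
in Ref.~\cite{SY}. Analytic approximations are known for a given set of
couplings~\cite{H15,DGGK}, and they have led to bounds on the mixing of two
quasi-degenerate sterile neutrinos~\cite{H22}.

A scan can show that solutions exist, but not that they are absent. For
Leptogenesis from decays, the latter is achieved by the Davidson-Ibarra
bound~\cite{DI}. We are not aware of a counterpart for the non-degenerate ARS
scenario. In particular, Ref.~\cite{CDG} asks whether this scenario imposes a
lower bound on the mixing that is stronger than the one from the seesaw. The
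calculation there cannot decide this, because it assumes that two active
flavours equilibrate.

In this work we answer this question for the total mixing, and we bound the
required mixing from both sides. For any $n_s$ and without an assumption on
the washout, the asymmetry obeys the bound~(\ref{bound1}). For $n_s=3$, the
seesaw relation leads to the bound~(\ref{bound2}), which involves the light
neutrino masses and excludes a seesaw without cancellations. In the opposite
direction, Eq.~(\ref{max}) is the exact maximum at large mixing for the
scenario of Ref.~\cite{DG}, and we construct couplings that attain it.
Finally, Eq.~(\ref{allspectra}) extends the two spectra of Ref.~\cite{DG} to
all spectra between $1$ and $5\GeV$.

The reason for the bounds is simple. The source is quartic in the Yukawa
couplings, but it only transfers charge between active flavours. A baryon
asymmetry results to the extent that these flavours are not in equilibrium with
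one another at sphaleron freeze-out. The couplings that transfer the charge
also restore this equilibrium, which removes two powers of $Y$.

Our starting point is the standard leading-order solution of the kinetic
equations in the oscillatory regime, Eq.~(\ref{master}). All results are
derived from it, with error bounds where we approximate the washout. They
describe the physical asymmetry when the expansion parameter~(\ref{eps}) is
small, which we check. The numbers that we quote are evaluations of the
displayed formulae. No kinetic equations have been integrated numerically.

The paper is organised as follows. In Section~\ref{sec:source}, we recall the
source and bring the washout into a self-adjoint form. The upper bounds are
derived in Section~\ref{sec:bounds} and the maximal asymmetry with a protected
flavour in Section~\ref{sec:max}. Explicit couplings are given in
Section~\ref{sec:examples}, and we conclude in Section~\ref{sec:disc}.

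\section{Flavoured Source and Washout in the Oscillatory Regime}
\label{sec:source}

We use the time variable $t=a_{\rm R}/T$, where
$a_{\rm R}=m_{\rm Pl}\sqrt{45/(4\pi^3g_\star)}=7.11\times10^{17}\GeV$ and
$g_\star=106.75$. Furthermore, $x=|\mathbf k|/T$, $f=1/({\rm e}^x+1)$,
$h^a_{ij}=Y_{ia}Y^*_{ja}$, $h=\sum_ah^a$ and $h_i=h_{ii}$. For $M_i\ll T$,
helicity flips may be neglected. The density matrices $\rho_\pm(x)$ of the two
helicities and the charges $q_a=6(n_{L_a}-n_B/3)/T^3$ then obey
\begin{subequations}
\label{kin}
\begin{align}
\frac{d\rho_+}{dt}&=-{\rm i}\left[\frac{t^2M^2}{2xa_{\rm R}^2}+\frac h{8x},\rho_+\right]
-\frac\gamma2\{h,\rho_+-f\}+\gamma f(1-f)\sum_a\mu_ah^a\,,\\
\frac{dq_a}{dt}&=6\int\frac{d^3x}{(2\pi)^3}\,\gamma
\left({\rm tr}[h^a\rho_+-h^{a*}\rho_-]-2f(1-f)\mu_a\,{\rm tr}\,h^a\right),
\end{align}
\end{subequations}
{\it cf.} Eqs.~(21) of Ref.~\cite{KST}. The equation for $\rho_-$ follows from
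$h^a\to h^{a*}$ and $\mu_a\to-\mu_a$, and $\gamma(x)T$ is the relaxation rate
per unit squared Yukawa coupling. Spectator processes fix the sum of the
lepton and Higgs chemical potentials, in units of $T$, to be~\cite{DGGK,Abada}
\begin{align}
\mu_a=\sum_b\chi_{ab}q_b\,,\qquad
\chi_{ab}=\frac{\delta_{ab}}3+\frac{20}{711}\,,\qquad
(\chi^{-1})_{ab}=3\delta_{ab}-\frac{20}{99}\,.
\end{align}
Initially, $\rho_\pm=0$ and $q_a=0$. Sphalerons freeze out at
$T_{\rm EW}=130\GeV$~\cite{DRT}, and the ratio of baryon number to entropy is
\begin{align}
Y_B=-\beta\sum_aq_a(\tEW)\,,\qquad
\beta=\frac{28}{79}\frac{T^3}{6s}=1.262\times10^{-3}\,.
\end{align}
The observed value is $Y_B=8.7\times10^{-11}$~\cite{Planck}.

With $\Delta_{ij}=|M_i^2-M_j^2|$, the pair $N_{i,j}$ starts to oscillate at
$t_{ij}=(6xa_{\rm R}^2/\Delta_{ij})^{1/3}\ll\tEW$. The oscillatory
regime~\cite{DGGK} is the one in which the Yukawa couplings are still a
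perturbation at that time. Since the thermal mass dominates over the damping,
we use it to define the expansion parameter, evaluated at $x=3$,
\begin{align}
\label{eps}
\epsilon=\max_{i<j}\frac{t_{ij}\,{\rm tr}\,h}{8x}
=2.9\times10^{-3}\,\frac{\sum_iM_i\tm_i}{\min\Delta_{ij}^{1/3}}\,.
\end{align}
Here and in all numerical expressions, $M_i$ is in GeV, while $\tm_i$ and the
light masses are in eV.

To first order in $h$, and for $i<j$,
\begin{align}
\rho_{+ij}=f\gamma h_{ij}\int_0^tdt'\,{\rm e}^{{\rm i}(t^3-t'^3)/t_{ij}^3}\,.
\end{align}
We insert this into the equation for $q_a$ and use
$\int_0^\infty dy\int_0^ydy'\sin(y^3-y'^3)=\Gamma(1/3)^2/(6\sqrt3)$, which
follows upon substituting $y'/y$ for $y'$. This gives the known flavoured
asymmetries~\cite{AS,DG,DGGK}
\begin{align}
\label{source}
q_a^0&=-\kappa\sum_{i<j}\frac{{\rm Im}[Y_{ia}^*h_{ij}Y_{ja}]}{\Delta_{ij}^{2/3}}\,,\\
\kappa&=\frac{4\Gamma(1/3)^2}{\sqrt3}(6a_{\rm R}^2)^{2/3}
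\int\frac{d^3x}{(2\pi)^3}fx^{2/3}\gamma^2
\equiv10.40\,a_{\rm R}^{4/3}\gamma_{\rm s}^2\,,\notag
\end{align}
where $\gamma_{\rm s}=\gamma$ if the rate is independent of momentum. They
satisfy $\sum_aq_a^0=0$, and there are no sterile charges at this order.

At later times, the off-diagonal correlations average out. We write
$\rho_{+ii}-\rho_{-ii}=2f(1-f)\mu_i(x)$ and introduce the normalised average
$\int_x=12\int d^3x\,f(1-f)/(2\pi)^3$. Eqs.~(\ref{kin}) become
\begin{align}
\label{washout}
\frac{d\mu_i}{dt}=-\gamma\sum_a|Y_{ia}|^2(\mu_i-\mu_a)\,,\qquad
\frac{dq_a}{dt}=-\sum_i|Y_{ia}|^2\int_x\gamma\,(\mu_a-\mu_i)\,.
\end{align}
For this stage, $\gamma(x)$ is evaluated close to $T_{\rm EW}$, and we define
$\gamma_{\rm w}=\int_x\gamma$ and $K=\gamma_{\rm w}\tEW$. As reference values we
take $\gamma_{\rm s}=\gamma_{\rm w}=0.01$, which is representative of the
rates used in Refs.~\cite{DGGK,Abada}. Then
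$\beta\kappa=8.33\times10^{17}\GeV^{4/3}$ and $K=5.47\times10^{13}$.

It is useful to collect the chemical potentials in a vector
$\mu=(\mu_a;\mu_i(x))$ and to introduce the two symmetric forms
\begin{subequations}
\begin{align}
\langle\mu,\mu'\rangle&=\sum_{a,b}\mu_a(\chi^{-1})_{ab}\mu_b'+\sum_i\int_x\mu_i\mu_i'\,,\\
\cE(\mu,\mu')&=\sum_{i,a}|Y_{ia}|^2\int_x\gamma\,(\mu_a-\mu_i)(\mu_a'-\mu_i')
\equiv\langle\mu,\cW\mu'\rangle\,.
\end{align}
\end{subequations}
The first is a scalar product, with respect to which $\cW$ is self-adjoint and
non-negative. Eqs.~(\ref{washout}) read $d\mu/dt=-\cW\mu$. They describe an
electrical network with conductances $\gamma|Y_{ia}|^2$ between active and
sterile nodes.

Since $\sum_aq_a=\langle o,\mu\rangle$ with $o=(1,1,1;0)$, we can let the
evolution act on $o$ instead of on the initial condition
$\mu^0=(\chi q^0;0)$. With $\psi={\rm e}^{-\cW\tEW}o$, we obtain
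\begin{align}
\label{master}
Y_B=\beta\kappa\sum_{i<j}\frac{J_{ij}}{\Delta_{ij}^{2/3}}\,,\qquad
J_{ij}=\sum_a\psi_a\,{\rm Im}[Y_{ia}^*h_{ij}Y_{ja}]\,.
\end{align}
This expression is of leading order in $\epsilon$, but it contains the washout
to all orders.

\section{Baryon Asymmetry and Active-Sterile Mixing}
\label{sec:bounds}

The vector $\mathbf 1$ with all entries equal to one is annihilated by $\cW$.
We mark the projection onto its orthogonal complement by $\perp$. From
$\langle o,o\rangle=\langle o,\mathbf 1\rangle=79/11$ and
$\langle\mathbf 1,\mathbf 1\rangle=79/11+n_s$, we find
\begin{align}
b_{n_s}\equiv\|o_\perp\|^2=\frac{79n_s}{79+11n_s}\,.
\end{align}
The only dynamical input that we need is the inequality
$0\leq\cW{\rm e}^{-\cW t}\leq1/({\rm e}t)$, which holds irrespective of the
spectrum of $\cW$. Sterile neutrinos with $h_i=0$ do not contribute to
Eq.~(\ref{master}) and are omitted from the sums below.

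The terms ${\rm Im}[Y_{ia}^*Y_{ib}Y_{jb}^*Y_{ja}]$ are antisymmetric in $a,b$.
By the Cauchy-Schwarz inequality, we therefore have
\begin{align}
\label{CS}
|J_{ij}|\leq\sum_{a<b}|\psi_a-\psi_b||Y_{ia}Y_{ib}||Y_{ja}Y_{jb}|
\leq\sqrt{h_ih_jF_iF_j}\,,
\end{align}
where $F_i=\sum_{a<b}|Y_{ia}Y_{ib}|^2|\psi_a-\psi_b|/h_i$. The $F_i$ are the
currents that remain when the sterile nodes are eliminated by the star-mesh
transformation of circuit theory.

To bound them, label the active flavours such that
$\psi_1\geq\psi_2\geq\psi_3$. Consider the test vector $\theta$ with active
entries $\theta_a=(1,0,-1)$ and sterile entries
$\theta_i=\sum_a|Y_{ia}|^2\theta_a/h_i$. This choice removes the sterile
components of $\psi$ from $\cE(\theta,\psi)$, and
\begin{align}
\cE(\theta,\psi)=\gamma_{\rm w}\sum_i\sum_{a<b}
\frac{|Y_{ia}Y_{ib}|^2}{h_i}(\theta_a-\theta_b)(\psi_a-\psi_b)
\geq\gamma_{\rm w}\sum_iF_i\,.
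\end{align}
On the other hand,
$\cE(\theta,\psi)=\langle\theta_\perp,\cW{\rm e}^{-\cW\tEW}o_\perp\rangle$.
The operator in this matrix element differs from $1/(2{\rm e}\tEW)$ by at most
$1/(2{\rm e}\tEW)$ in norm, so that
\begin{align}
\cE(\theta,\psi)\leq
\frac{\|\theta_\perp\|\|o_\perp\|+|\langle\theta_\perp,o_\perp\rangle|}{2{\rm e}\tEW}\,.
\end{align}
Because $|\theta_i|\leq1$, we have $\|\theta_\perp\|^2\leq6+n_s$. Because
$\langle\theta,o\rangle=0$, we also have
$|\langle\theta_\perp,o_\perp\rangle|=b_{n_s}|\sum_i\theta_i|/n_s\leq b_{n_s}$.
Hence,
\begin{align}
\sum_iF_i\leq\frac{c_{n_s}}{{\rm e}K}\,,\qquad
c_{n_s}=\frac12\left(b_{n_s}+\sqrt{(6+n_s)b_{n_s}}\right),
\end{align}
with $c_2=2.55$ and $c_3=3.24$. We insert $\sqrt{F_iF_j}\leq\frac12\sum_kF_k$
and $h_i=M_i^2U_i^2/v^2$ into Eq.~(\ref{CS}) and arrive at
\begin{align}
\label{bound1}
|Y_B|\leq\frac{\beta\kappa\,c_{n_s}}{2{\rm e}Kv^2}\sum_{i<j}w_{ij}U_iU_j
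=0.0925\,c_{n_s}\sum_{i<j}w_{ij}U_iU_j\,,\qquad
w_{ij}=\frac{M_iM_j}{\Delta_{ij}^{2/3}}\,.
\end{align}
For $n_s=3$, the BAU requires $\sum_{i<j}w_{ij}U_iU_j\geq2.9\times10^{-10}$.
Neither the flavour structure nor any neutrino data enter this bound.

For $n_s=3$, the seesaw relation limits the $CP$ violation further. Regard
$Y_i=(Y_{ia})$ as a vector in $\mathbb C^3$, let $\Psi={\rm diag}(\psi_a)$, and
define
\begin{align}
\bar\psi_j=\sum_a\frac{|Y_{ja}|^2}{h_j}\psi_a\,,\quad
\sigma_j^2=\sum_a\frac{|Y_{ja}|^2}{h_j}(\psi_a-\bar\psi_j)^2\,,\quad
D_{ij}^2=h_ih_j-|h_{ij}|^2\,.
\end{align}
Then $J_{ij}={\rm Im}[h_{ij}Y_i^\dagger(\Psi-\bar\psi_j)Y_j]$, since the
subtracted term is real. We now argue as in Robertson's uncertainty
relation~\cite{Robertson}. The vector $(\Psi-\bar\psi_j)Y_j$ is orthogonal to
$Y_j$ and has length $\sqrt{h_j}\sigma_j$. The component of $Y_i$ orthogonal
to $Y_j$ has length $D_{ij}/\sqrt{h_j}$. The same holds with $i$ and $j$
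exchanged, so that
\begin{align}
\label{robertson}
|J_{ij}|\leq\sqrt{h_ih_j}\,D_{ij}\min(\sigma_i,\sigma_j)\,.
\end{align}
The sum $\sum_a|Y_{ia}|^2(\psi_a-\psi_i(x))^2$ is smallest when
$\psi_i(x)=\bar\psi_i$. Consequently,
\begin{align}
\label{dirichlet}
\gamma_{\rm w}\sum_ih_i\sigma_i^2\leq\cE(\psi,\psi)
=\langle o_\perp,\cW{\rm e}^{-2\cW\tEW}o_\perp\rangle\leq\frac{b_3}{2{\rm e}\tEW}\,,
\end{align}
and $\min(\sigma_i,\sigma_j)^2\leq b_3/[2{\rm e}K(h_i+h_j)]$.

It remains to bound $D_{ij}$. In the Casas-Ibarra parametrisation~\cite{CI},
$u={\cal R}\sqrt{m^{\rm diag}}\,V$, with $V$ unitary and ${\cal R}$ complex
orthogonal. We order the light masses as $m_1\leq m_2\leq m_3\equiv m_{\max}$
for either hierarchy, and let $k$ be the index different from $i$ and $j$. The
$2\times2$ minors of ${\cal R}$ equal its complementary entries up to signs.
The Cauchy-Binet formula therefore gives
\begin{align}
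\frac{v^4D_{ij}^2}{M_iM_j}=m_2m_3|{\cal R}_{k1}|^2+m_1m_3|{\cal R}_{k2}|^2+m_1m_2|{\cal R}_{k3}|^2
\leq m_{\max}(\tm_k+m_{\max})\,.
\label{minor}
\end{align}
For the last step, write $m_2=m_1+(m_2-m_1)$ in the first term. In the part
proportional to $m_2-m_1$, use
$|{\cal R}_{k1}|^2\leq1+|{\cal R}_{k2}|^2+|{\cal R}_{k3}|^2$, and then compare
coefficients with $\tm_k=\sum_lm_l|{\cal R}_{kl}|^2$. Combining
Eqs.~(\ref{robertson})--(\ref{minor}), we obtain
\begin{align}
\label{bound2}
|Y_B|\leq\frac{\beta\kappa}{v^3}\sqrt{\frac{b_3}{2{\rm e}K}}
\sum_{i<j}w_{ij}\sqrt{\frac{m_{\max}\tm_i\tm_j(\tm_k+m_{\max})}{M_i\tm_i+M_j\tm_j}}\,.
\end{align}
The prefactor is $4.22\times10^{-10}$ in our units, and it scales as
$\gamma_{\rm s}^2/\sqrt{\gamma_{\rm w}}$. Like the Davidson-Ibarra bound, this
expression vanishes with the light neutrino masses, however large the mixings
are.

We may eliminate the individual $\tm_i$ with the help of
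$\tm_i\tm_j/(M_i\tm_i+M_j\tm_j)\leq(\tm_i+\tm_j)/(\sqrt{M_i}+\sqrt{M_j})^2$ and
$(\tm_i+\tm_j)(\tm_k+m_{\max})\leq(\tm+m_{\max})^2/4$. This leaves
\begin{align}
\label{bound3}
|Y_B|\leq4.72\times10^{-11}\sqrt{\frac{m_{\max}}{0.05}}\,(\tm+m_{\max})
\sum_{i<j}\frac{w_{ij}}{\sqrt{M_i}+\sqrt{M_j}}\,.
\end{align}
With $r=M_i/M_j$, each term in the sum equals
$M_j^{1/6}r(1-r^2)^{-2/3}/(1+\sqrt r)$, which increases with $M_j$ and with
$r$. If $M_3\leq5\GeV$ and $M_{i+1}/M_i\geq1.5$, the sum is therefore below
$1.79$. For hierarchical light neutrinos, $m_{\max}\leq0.051\eV$, the BAU then
requires
\begin{align}
\label{floor}
\tm=\sum_iM_iU_i^2>0.95\eV\,.
\end{align}
This is sixteen times the seesaw minimum for the normal hierarchy and nine
times that for the inverted one. For $M_i=(1,2,3)\GeV$, the sum is $1.325$ and
the bound is $1.3\eV$.

In the absence of cancellations, $\tm\leq3m_{\max}$. For the same range of
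spectra, Eq.~(\ref{bound3}) would then require $m_{\max}>0.14\eV$ and thus
$\sum_lm_l\gtrsim0.4\eV$, well above the cosmological limit of
$0.12\eV$~\cite{Planck}. Note that the exclusion is self-consistent. For
$M_1\geq1\GeV$, all points that violate Eq.~(\ref{floor}) have
$\epsilon<0.015$, so none of them lies outside the oscillatory regime.

\section{Maximal Asymmetry with a Protected Flavour}
\label{sec:max}

We now take $n_s=3$ and suppose that one flavour $p$ couples much more weakly
than the other two, $b$ and $c$. As in Refs.~\cite{DG,DGGK}, we use an averaged
washout rate from here on, $\gamma(x)=\gamma_{\rm w}$, so that $\cW$ is a
$6\times6$ matrix. The source~(\ref{source}) is $q_a^0=-\kappa S_a/v^4$, with
\begin{align}
S_a=\sum_{i<j}w_{ij}I_a^{ij}\,,\qquad
I_a^{ij}={\rm Im}\Big[u_{ia}^*u_{ja}\sum_du_{id}u_{jd}^*\Big]\,.
\end{align}
Refs.~\cite{DG,CDG} estimate the BAU by assuming that the flavours $b$ and $c$
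equilibrate completely. We first bound the error of this approximation.

Let $e_p$ have the entry one for the flavour $p$ and zero otherwise. One finds
$\|e_{p\perp}\|^2=751/336$ and $\langle e_{p\perp},o\rangle=79/112$. Split the
complement of $\mathbf 1$ into the direction of $e_{p\perp}$ (block 1) and the
remainder (block 2). The element $\lambda=\cW_{11}$ is given by
\begin{align}
\label{lambda}
\lambda\tEW=\frac1\Lambda\sum_iM_i|u_{ip}|^2\,,\qquad
\Lambda=\frac{751}{336}\frac{v^2}K=1.237\,{\rm eV\,GeV}\,.
\end{align}
From $\|\cW e_p\|^2=\gamma_{\rm w}^2[\chi_{pp}(\sum_i|Y_{ip}|^2)^2+\sum_i|Y_{ip}|^4]$,
we obtain
\begin{align}
\label{W21}
\frac{\|\cW_{21}\|^2}{\lambda^2}=\frac{751}{336}
\left(\frac{257}{711}+\frac{\sum_i|Y_{ip}|^4}{(\sum_i|Y_{ip}|^2)^2}\right)-1\leq1.43^2\,.
\end{align}

For block 2, put $g_i=\min(4|Y_{ib}|^2,\frac43|Y_{ic}|^2)$ and
$\bar\mu=(\mu_b+3\mu_c)/4$. A vector $\mu$ in this block is orthogonal to
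$\mathbf 1$ and $e_p$, so subtracting multiples of these can only increase its
norm. Since $\chi^{-1}\leq3$, this gives the first of the two inequalities
\begin{align}
\|\mu\|^2&\leq\sum_i(\mu_i-\bar\mu)^2+\frac{15}8(\mu_b-\mu_c)^2\,,\notag\\
\cE(\mu,\mu)&\geq\gamma_{\rm w}\sum_ig_i\left[(\mu_i-\bar\mu)^2+\frac3{16}(\mu_b-\mu_c)^2\right].
\end{align}
The second follows by keeping only the flavours $b$ and $c$ in $\cE$. Hence,
\begin{align}
\label{gap}
\cW_{22}\geq\lambda_*\equiv\gamma_{\rm w}\min\Big(\min_ig_i,\frac1{10}\sum_ig_i\Big)\,.
\end{align}

Now let $P={\rm e}^{-\cW t}$ and $\eta=\|\cW_{21}\|/\lambda_*$. Integrating
$\dot P_{21}=-\cW_{22}P_{21}-\cW_{21}P_{11}$ with $|P_{11}|\leq1$ yields
$\|P_{21}\|\leq\eta$. The equations for the diagonal blocks then give
$\|P_{22}\|\leq{\rm e}^{-\lambda_*t}+\eta^2$ and
$P_{11}\leq{\rm e}^{-\lambda t}+t\eta\|\cW_{21}\|$. In addition,
$P_{11}\geq{\rm e}^{-\lambda t}$ by the convexity of the exponential.

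The product of the block-1 components of $o$ and $\mu^0$ is $(237/751)q_p^0$.
The norms of their block-2 components, relative to the block-1 components, are
$\sqrt{672/79}<2.92$ and
\begin{align}
\label{varrho}
\varrho=\sqrt{\frac{751}{1008}\frac{\sum_aS_a^2}{S_p^2}-1}\,,
\end{align}
respectively. Evaluating $\langle o_\perp,P\mu^0\rangle$, we find
\begin{subequations}
\label{finite}
\begin{align}
Y_B&={\cal N}S_p\left({\rm e}^{-\lambda\tEW}+R\right),\qquad
{\cal N}=\frac{237}{751}\frac{\beta\kappa}{v^4}=2.867\times10^{-10}\,,\\
-\delta&\leq R\leq\delta+\tEW\eta\|\cW_{21}\|\,,\\
\delta&=\eta(2.92+\varrho)+2.92\varrho\left({\rm e}^{-\lambda_*\tEW}+\eta^2\right).
\end{align}
\end{subequations}
The factor $237/751$ replaces the factor $3/7$ of Refs.~\cite{DG,CDG} once the
spectator processes are included.

Next, consider the limit of large mixing at fixed $m$ and $M_i$. The $u_{ip}$
stay bounded, and all the other $|u_{ia}|^2$ grow in proportion to $\tm$. Then
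$\eta={\cal O}(1/\tm)$ and $S_p={\cal O}(\tm)$. Applying
Eqs.~(\ref{robertson}) and~(\ref{minor}) with $\Psi$ a flavour projector shows
that $S_{b,c}={\cal O}(\tm^{3/2})$. The term $S_pR$ is thus of order
$\tm^{1/2}$, and it drops out of $Y_B/\tm$.

In this limit, the bilinear products of the columns $u_b/\sqrt\tm$ and
$u_c/\sqrt\tm$ tend to zero. Two null vectors in $\mathbb C^3$ with vanishing
product are parallel, which is the well-known cancellation condition,
{\it cf.} Ref.~\cite{KS}. To leading order, $u_{ia}=\nu_iA_a$ for $a=b,c$, where
$|A_b|^2+|A_c|^2=1$ and $|\nu_i|^2=\tm_i$. Eq.~(\ref{seesaw}) imposes
\begin{align}
\label{constraints}
\sum_i\nu_i^2=0\,,\qquad\sum_i\nu_iu_{ip}=0\,,\qquad\sum_iu_{ip}^2=m_{pp}\,.
\end{align}

Conversely, for $m_{pp}\neq0$, every solution of Eqs.~(\ref{constraints}) can
be realised. Define $C_a=m_{ap}/\sqrt{m_{pp}}$. The matrix $m-CC^t$ has entries
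only for the flavours $b$ and $c$. Every complex quadratic form in two
variables factorises, so we may write $m-CC^t=AB^t+BA^t$ with $|A|=1$ and
$A_p=B_p=0$. Let $\nu'$ be the null vector with $\nu'\cdot u_p=0$ and
$\nu'\cdot\nu=1$. Then
\begin{align}
\label{construction}
u_{ia}=A_a\nu_i+C_a\frac{u_{ip}}{\sqrt{m_{pp}}}+B_a\nu_i'
\end{align}
reproduces $m$ exactly, and the limit is reached by scaling up $\nu$. Both
$A_b$ and $A_c$ are non-zero if $m_{pp}m_{aa}\neq m_{pa}^2$ for $a=b,c$. This
holds generically. It always holds when the lightest neutrino is massless,
because these minors are then proportional to squared entries of the PMNS
matrix, none of which vanishes.

We can now maximise the asymmetry. The numbers $z_i=\nu_i^2$ form a closed
triangle with sides $\tm_i$. With $u_{ip}=\nu_ir_i$, the general solution of
Eqs.~(\ref{constraints}) is
\begin{align}
r_1-r_2=Lz_3\,,\quad r_2-r_3=Lz_1\,,\quad r_3-r_1=Lz_2\,,\qquad
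L^2z_1z_2z_3=-m_{pp}\,.
\end{align}
The only free parameter is the weighted mean $\bar r=\sum_iM_i\tm_ir_i/G$,
where $G=\sum_iM_i\tm_i$. It enters the washout as
\begin{align}
\sum_iM_i|u_{ip}|^2=G|\bar r|^2+G_0\,,\qquad
G_0=\frac{|m_{pp}|}G\sum_{i<j}M_iM_j\tm_k\,.
\end{align}
The source is $S_p=\sum_{i<j}w_{ij}\tm_i\tm_j{\rm Im}[r_i^*r_j]$. For cyclic
$(i,j,k)$, the deviations from the mean satisfy
${\rm Im}[(r_i-\bar r)^*(r_j-\bar r)]=(M_k\tm_k/G)|L|^2{\rm Im}[z_2^*z_3]$.
Therefore,
\begin{subequations}
\begin{align}
S_p&=S_0-\tm_1\tm_2\tm_3\,{\rm Im}[\bar r^*LW]\,,\\
W&=w_{12}\frac{z_3}{\tm_3}+w_{23}\frac{z_1}{\tm_1}-w_{13}\frac{z_2}{\tm_2}\,,\\
S_0&=\frac{|m_{pp}|}G\,{\rm Im}[z_2^*z_3]\,(w_{12}M_3+w_{23}M_1-w_{13}M_2)\,.
\end{align}
\end{subequations}
The side lengths fix $|W|$ and $|S_0|$. Reflecting the triangle reverses the
sign of $S_0$, and the phase of $\bar r$ is free. With
$r_0=|\bar r|\sqrt{G/\Lambda}$, it remains to maximise
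$(|S_0|+S_1r_0){\rm e}^{-r_0^2}$. The result is
\begin{align}
\label{max}
Y_B^{\max}&={\cal N}\left(|S_0|+S_1r_0\right){\rm e}^{-r_0^2-G_0/\Lambda}\,,\\
S_1&=|W|\sqrt{\frac{|m_{pp}|\tm_1\tm_2\tm_3\Lambda}G}\,,\qquad
r_0=\frac{\sqrt{S_0^2+2S_1^2}-|S_0|}{2S_1}\,,\notag
\end{align}
up to terms that vanish relative to $\tm$ at large mixing. Apart from thermal
constants, this depends only on $M_i$, $U_i^2$ and $|m_{pp}|$. For $p=e$, the
last of these is the light neutrino contribution to neutrinoless double beta
decay.

The three pairs add constructively for the flat triangle $\tm_2=\tm_1+\tm_3$.
In that case $S_0=0$, $r_0^2=1/2$, and
\begin{align}
\label{flat}
Y_B^{\max}=1.37\times10^{-10}\,{\rm e}^{-G_0/\Lambda}\,(w_{12}+w_{23}+w_{13})
\sqrt{\frac{|m_{pp}|\tm_1\tm_2\tm_3}{G}}\,.
\end{align}
This is positive and grows linearly with $\tm$. Eq.~(\ref{master}) can thus
reproduce the BAU for every non-degenerate spectrum and every generic light
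neutrino mass matrix, in both hierarchies and for any phases. Whether the
required $\tm$ is compatible with $\epsilon\ll1$ has to be checked from
Eq.~(\ref{eps}).

Eq.~(\ref{flat}) has the same form as the bound~(\ref{bound2}). Term by term,
the latter is larger by the factor
\begin{align}
\sqrt{\frac{751}{79}}\,\sqrt{\frac{m_{\max}}{|m_{pp}|}}\,
\sqrt{\frac{G}{M_i\tm_i+M_j\tm_j}}\;{\rm e}^{G_0/\Lambda}\,.
\end{align}
For $M_i=(1,2,3)\GeV$, $\tm_1:\tm_2:\tm_3=1:2:1$ and $|m_{pp}|=0.028\eV$, the
two expressions differ by a factor of $5.1$. At these mixings, no other flavour
structure can gain more than that over the construction~(\ref{construction}).

\section{Flavoured Leptogenesis for Arbitrary GeV Spectra}
\label{sec:examples}

We now verify that the BAU is reached at finite couplings within the
oscillatory regime. For this purpose, we use the error bound~(\ref{finite})
instead of the limit of large mixing. We take $m=CC^t+C'C'^t$ with
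\begin{align}
C=(-0.40,\,5.30,\,4.06)\,{\rm meV}^{1/2}\,,\qquad
C'=(1.88,\,0,\,-3.23)\,{\rm meV}^{1/2}\,.
\end{align}
This corresponds to the masses $(0,\,8.64,\,50.1)\,{\rm meV}$, the mixing
angles $s_{12}^2=0.307$, $s_{13}^2=0.022$, $s_{23}^2=0.50$ and the Dirac phase
$\pi$, in agreement with the oscillation data~\cite{NuFIT}. In terms of
$n_\pm=(1,\pm{\rm i}\sqrt2,1)/2$ and $n_0=(1,0,-1)/\sqrt2$, we choose
\begin{align}
\label{example}
u_{ia}&=C_ak_i+C_a'k_i'\,,\qquad k=n_0+{\rm i}y\,n_+\,,\\
k'&=\left(\xi+\frac{y^2}{4\xi}\right)n_+-\frac{{\rm i}y}{2\xi}n_0+\frac1{2\xi}n_-\,.\notag
\end{align}
Since $k\cdot k=k'\cdot k'=1$ and $k\cdot k'=0$, the seesaw relation holds for
all $\xi$, $y$ and $M_i$. The protected flavour is $p=\mu$, and we set $b=e$,
$c=\tau$. Two choices of $(\xi,y)$ are listed in Table~\ref{tab}. In both
Scenarios, $-0.42<I_e^{ij}/I_\mu^{ij}<-0.38$ for all pairs. By
Eq.~(\ref{varrho}) and $\sum_aS_a=0$, it follows that $\varrho<0.38$ for any
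masses.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
& Scenario A & Scenario B\\
\hline
$\xi,\ y$ & $36,\ 3$ & $60,\ 2$\\
$|u_{ie}|^2$ & $1.131,\ 2.297,\ 1.170$ & $3.152,\ 6.364,\ 3.216$\\
$|u_{i\mu}|^2$ & $0.0772,\ 0.1264,\ 0.0772$ & $0.0421,\ 0.0562,\ 0.0421$\\
$|u_{i\tau}|^2$ & $3.107,\ 6.853,\ 3.773$ & $8.866,\ 18.82,\ 9.978$\\
$\tm$ & $18.6$ & $50.5$\\
$I_\mu^{12},\ I_\mu^{23},\ I_\mu^{13}$ & $0.259,\ 0.280,\ 0.270$ & $0.488,\ 0.511,\ 0.500$\\
$I_e^{12},\ I_e^{23},\ I_e^{13}$ & $-0.106,\ -0.108,\ -0.107$ & $-0.197,\ -0.199,\ -0.199$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}Quantities that follow from Eq.~(\ref{example}). The
$|u_{ia}|^2$ (for $i=1,2,3$) and $\tm$ are in eV, the $I_a^{ij}$ in
${\rm eV}^2$. None of them depends on the sterile masses.}
\end{table}

Scenario~A is adapted to $M_i=(1,2,3)\GeV$, the spectrum of Scenario~II in
Ref.~\cite{DG}. Here, $(w_{12},w_{23},w_{13})=(0.961,2.052,0.750)$ and
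$S_\mu=1.03$. Eqs.~(\ref{lambda}), (\ref{W21}) and~(\ref{gap}) give
$\lambda\tEW=0.454$, $\|\cW_{21}\|=0.83\lambda$ and $\lambda_*\tEW>6.5$. Thus
$\eta<0.058$ and $\delta<0.20$. The leading term in Eq.~(\ref{finite}) is
$1.9\times10^{-10}$, and including the error,
\begin{align}
\label{A}
Y_B>1.2\times10^{-10}\,,\qquad\epsilon=0.08\,.
\end{align}

Scenario~B covers all spectra with $1\GeV\leq M_1<M_2<M_3\leq5\GeV$. The weight
$w_{ij}$ increases with the lighter mass and decreases with the heavier one.
Hence $w_{ij}>0.60$ for all pairs. Moreover, $w_{12}>0.96$ if $M_2\leq2\GeV$,
and $w_{23}>1.31$ otherwise. In both cases, $S_\mu>1.07$. For the washout,
Table~\ref{tab} gives
\begin{align}
\lambda\tEW&=\frac{0.0421M_1+0.0562M_2+0.0421M_3}{1.237}<0.569\,,\\
\lambda_*\tEW&>\frac{\min(11.8M_1,\ 1.18M_1+2.50M_2+1.28M_3)}{0.554}>8.9\,.
\end{align}
The ratio $\lambda/\lambda_*$ is below $0.027$ for the first argument of the
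minimum, and below $0.017$ for the second, as one sees term by term. It follows
that $\eta<0.039$ and $\delta<0.131$. Eq.~(\ref{finite}) then yields
\begin{align}
\label{allspectra}
Y_B>2.867\times10^{-10}\times1.07\times(0.566-0.131)>1.3\times10^{-10}
\end{align}
for every spectrum in this range.

If adjacent masses differ by a factor of at least $1.5$, then
$\sum_iM_i\tm_i<33.3M_2+66.2$ and $\Delta_{ij}\geq5M_2^2/9$, so that
$\epsilon<0.32$. For spectra close to degeneracy, $\epsilon$ becomes large, and
Eq.~(\ref{allspectra}) is no longer a reliable statement about the full kinetic
equations.

At $y=0$, the couplings are real up to a rephasing of $N_2$, and $Y_B=0$. By
continuity, both Scenarios reproduce the observed value exactly at some smaller
$y$, where $\tm$ is also smaller. Together with Section~\ref{sec:bounds}, this
locates the smallest $\tm$ that can explain the BAU:
\begin{align}
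\label{window}
1.3\eV&<\tm_{\min}<19\eV&&\text{for }M_i=(1,2,3)\GeV\,,\\
0.95\eV&<\tm_{\min}<51\eV&&\text{for }1\GeV\leq M_i\leq5\GeV\,,\ M_{i+1}\geq1.5M_i\,.\notag
\end{align}
For the first spectrum, extrapolating Eq.~(\ref{flat}) suggests
$\tm_{\min}\approx8\eV$. This is only an estimate, because the error bound is
not small there.

For comparison, the washout rates quoted for Scenario~II of Ref.~\cite{DG}
imply ${\rm tr}\,h\approx4.5\times10^{-11}$ and thus $\tm\gtrsim450\eV$. Part
of the difference is due to the smaller production rate used in that work.
Scenario~A has ${\rm tr}\,h=1.3\times10^{-12}$, which is similar to the more
weakly coupled of the scan points discussed in Ref.~\cite{CDG}.

\section{Discussion and Conclusions}
\label{sec:disc}

We have bounded the baryon asymmetry from a non-degenerate GeV seesaw over all
Yukawa couplings in the oscillatory regime. The bounds~(\ref{bound1})
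and~(\ref{bound2}) rest on the self-adjointness of the washout, which makes it
unnecessary to know which flavours equilibrate. For three well-separated masses
below $5\GeV$, they show that cancellations in the seesaw relation by about an
order of magnitude or more are required. The total mixing must then exceed
$\sum_iU_i^2\approx2\times10^{-10}$. These statements address the questions
raised in Refs.~\cite{DG,CDG}. They do not conflict with the absence of tuning
reported in Ref.~\cite{Abada}, where large mixings are protected by an
approximate lepton number symmetry that entails a nearly degenerate pair.

On the other hand, the sterile masses themselves need no adjustment. One set of
Casas-Ibarra parameters serves for all well-separated spectra between $1$ and
$5\GeV$. At large mixing, Eq.~(\ref{max}) gives the best that a protected
flavour can achieve in terms of quantities that are measurable in principle.

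The results have a definite range of validity, and several points deserve
further study:
\begin{itemize}
\item
We have not proved a bound on the corrections in $\epsilon$. They are expected
at the per cent level for the exclusion~(\ref{floor}), at the ten per cent
level in Scenario~A, and at a few tens of per cent in Scenario~B. The bounds
make no statement about the overdamped regime, $\epsilon\gg1$.
\item
Eqs.~(\ref{kin}) omit helicity flips, whose accumulated effect is of order
$K\sum_ih_iM_i^2/T_{\rm EW}^2$. This is about $0.01$ at the
bound~(\ref{floor}) and $0.02$ in Scenario~A. It reaches $0.3$ for the heaviest
well-separated spectra in Scenario~B. The equations also omit terms
proportional to $\mu_a(\rho_\pm-f)$ and effects of the Electroweak crossover.
These, and the uncertainty of the rates, limit the precision of our numerical
coefficients. An additional source from flavour coherences of the lepton
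doublets has been proposed in Refs.~\cite{LP1,LP2}. It is not contained in
Eqs.~(\ref{kin}), and our bounds do not apply to it.
\item
The one-loop correction to $m$ can be absorbed by rescaling the rows of
$u$~\cite{LMP,Abada}. For $M_i\leq5\GeV$, this is a relative change of order
$10^{-4}$, which does not affect our results. We have not imposed laboratory
constraints. The exchange of the $N_i$ in neutrinoless double beta decay may
restrict Scenario~B when $M_1$ is close to $1\GeV$.
\item
Ref.~\cite{DG} suggests that new interactions at high temperature might remove
the need for cancellations. For the spectra of Eq.~(\ref{floor}), a normal
hierarchy with $m_1\simeq0$ and fixed $\gamma_{\rm w}$, Eq.~(\ref{bound3}) shows
that they would have to increase $\gamma_{\rm s}$ by at least a factor of three.
\item
The bound~(\ref{bound2}) and the attainable value~(\ref{flat}) still differ by
a factor of about five. A sharper estimate in Eq.~(\ref{dirichlet}) would
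narrow the intervals~(\ref{window}).
\end{itemize}
Non-degenerate ARS Leptogenesis with three GeV-scale neutrinos thus needs
mixings well above the seesaw minimum. A search that excludes
$\sum_iM_iU_i^2\gtrsim1\eV$ for well-separated masses between $1$ and $5\GeV$
would rule out this scenario.

\end{document}
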